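\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath}

\newcommand{\eq}[1]{eq.~\eqref{eq:#1}}
\newcommand{\eqs}[2]{eqs.~\eqref{eq:#1} and \eqref{eq:#2}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\img}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\tla}{\tilde\lambda}
\newcommand{\nn}{\nonumber}
\newcommand{\ord}[1]{\mathcal{O}(#1)}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks[3]

\title{$N$-jettiness Subtractions at Subleading Power for Any Number of Jets}
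\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
An NNLO calculation with $N$-jettiness subtractions neglects terms of order $\alpha_s^2\,\delta\ln^3\delta$, where $\delta$ is the cutoff. These terms have so far been calculated only for processes with two colored Born partons. We calculate them for any number of massless partons at lepton and hadron colliders, in full color, for general $N$-jettiness measures and smooth jet observables. Only Born amplitudes and their first derivatives are needed. The NNLO result is part of a closed formula for the leading logarithm $\alpha_s^n\,\delta\ln^{2n-1}\delta$ at every order, which we obtain by showing that the leading poles of multi-parton amplitudes with a next-to-soft gluon or a soft quark exponentiate in the soft-collinear limit. The derivation uses the expansion by regions with the standard modes, which at hadron colliders omits Glauber effects beyond NNLO. From three partons on, the power correction depends on the color representation of a collinear parton pair, including representations such as the $\mathbf{27}$ that no splitting can produce. For two partons we recover the known results for thrust and $0$-jettiness.
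}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

Many measurements of jet processes are now precise enough to require QCD predictions at next-to-next-to-leading order (NNLO). One general way to organize the cancellation of infrared (IR) divergences at this order uses the $N$-jettiness variable $\Tau_N$~\cite{Stewart:2010tn}. It was developed by Gaunt, Stahlhofen, Tackmann, and Walsh~\cite{Gaunt:2015pea} and by Boughezal, Focke, Liu, and Petriello~\cite{Boughezal:2015dva}. Above a cutoff $\Tau_\delta=\delta\,Q$, with $Q$ a hard scale, one uses an NLO calculation with an extra jet. Below it, one approximates the cross section by its singular limit.

The one ingredient of the singular limit that was missing in ref.~\cite{Gaunt:2015pea}, the two-loop soft function for general $N$, is now available~\cite{Boughezal:2015eha,Bell:2023yso,Agarwal:2024gws,Buonocore:2026}, as is its dipole part at three loops~\cite{dipoleN3LO}. What limits the method is the error from the cutoff. At NNLO it is of order $\alpha_s^2\,\delta\ln^3\delta$, which forces one to small values of $\delta$ and large numerical cancellations. Ref.~\cite{Gaunt:2015pea} estimated this error and proposed to calculate it and add it to the subtractions.

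For two colored Born partons this has been done. The leading logarithm (LL) of the power correction is known at NNLO~\cite{Moult:2016fqy,Boughezal:2016zws,Moult:2017jsg} and at N$^3$LO~\cite{Vita:2024ypr}, and the complete term of order $\delta$ is known at NLO~\cite{Boughezal:2018mvf,Ebert:2018lzn,Agarwal:2025a}. For thrust the LL series has been summed. The soft-gluon part was obtained in ref.~\cite{Moult:2018jjd}, while the soft-quark part was conjectured in ref.~\cite{Moult:2019uhz} and derived in refs.~\cite{Beneke:2020ibj,Beneke:2022obx}. With three or more partons, all results we are aware of are at NLO. Ref.~\cite{Boughezal:2016zws} considered the LL term of a general $N$-jet process, ref.~\cite{Boughezal:2019ggi} calculated it for $V+$jet, and ref.~\cite{Agarwal:2025b} obtained the power correction for $\gamma+$jet, leaving NNLO as an open problem.

In this paper we calculate the LL power correction for any number of partons, at NNLO and at all higher orders. The general result is \eq{master}, and the NNLO coefficient is \eq{c2}. Including it reduces the error on the $\alpha_s^2$ term from $\ord{\delta\ln^3\delta}$ to $\ord{\delta\ln^2\delta}$.

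Our starting point is an observation of Moult, Rothen, Stewart, Tackmann, and Zhu~\cite{Moult:2016fqy}, who also suggested that it could help with jet processes. Because IR poles cancel, the LL term is fixed by a single collinear emission dressed with hard loops. (A related argument for threshold logarithms is due to Vogt~\cite{Vogt:2010cv}.) For two partons the hard loops could be read off from known amplitudes. We instead determine their leading poles for a general process, by combining the IR structure of the amplitude with the location of its singularities in the spinor of the emitted parton.

A new effect appears from three partons on. At subleading power, a parton that travels along a jet need not have been emitted by it. The two can then be in any color representation, and softer radiation resolves their total charge. The NNLO correction therefore cannot be obtained by multiplying the NLO one with the leading-power Sudakov factor, even for gluon emission. At all orders one finds error functions of the Casimirs of the pair.

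In section~\ref{sec:formalism} we state our assumptions and reduce the problem to the soft endpoint of one collinear emission. In section~\ref{sec:amplitudes} we derive the leading poles of the amplitudes there. In section~\ref{sec:subtractions} we construct the subtraction terms. In section~\ref{sec:examples} we discuss their use, compare with the known two-parton results, and work out the color factors for three partons. We conclude in section~\ref{sec:conclusions}.

\section{General Formalism}
\label{sec:formalism}

\subsection{Notation}

The Born process has $N$ massless outgoing partons, up to two incoming partons $a,b$, and any number of colorless particles that cause no IR singularities of their own. The indices $i,j,l$ run over all hard partons. We write $q_i$ for the physical momenta and $p_i=\pm q_i$ for the all-outgoing ones, and set $\theta_i=1$ for outgoing and $\theta_i=0$ for incoming partons. Flavors and colors refer to the all-outgoing process.

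The Born amplitude $\ket{M}$ is a vector in color and helicity space~\cite{Catani:1996vz}. The color charges are $\bT_i$, with $\bT_i^2=C_i$, and
\begin{equation}
C=\sum_i C_i\,,\qquad B_{jl}=\bra{M}\bT_j\!\cdot\!\bT_l\ket{M}\,.
\end{equation}
The leading-order cross section for a measurement $X$ is
\begin{equation}
\sigma^{\rm LO}(X)=\int\!\df\Phi_N\,f_a(x_a)f_b(x_b)\,\langle M|M\rangle\,X\,.
\end{equation}
As in ref.~\cite{Gaunt:2015pea}, $\df\Phi_N$ contains the integrals over $x_{a,b}$, the flux, the sum over channels, and the symmetry and averaging factors. For a lepton beam, the corresponding factors of $f$ and $x$ are dropped everywhere.

We take $X$ to be a smooth function of the momenta of the colorless particles and of the $N$ signal jets, which vanishes near singular Born configurations. The jets are defined by an IR-safe algorithm that adds four-momenta, so their momenta $P_i$ can be massive. We write $N$-jettiness as a sum over the final-state parton momenta $k_m$,
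\begin{equation}
\Tau_N=\sum_m\min_i\,\{\rho_i\,n_i\!\cdot\!k_m\}\,,\qquad n_i=(1,\vec n_i)\,,
\end{equation}
where the unit vectors $\vec n_i$ point along the beams and the jet three-momenta. The weights $\rho_i>0$, and the longitudinal boost of the frame that is used, can be any smooth functions of the jet and colorless momenta. This covers the geometric and invariant-mass measures of ref.~\cite{Gaunt:2015pea}. If there is one extra parton with momentum $k$ close to the hard parton $i$, then
\begin{equation} \label{eq:Qi}
\Tau_N=\frac{s}{Q_i}\,,\qquad s=2q_i\!\cdot\!k\,,\qquad
Q_i=\begin{cases}(P_i^0+\lvert\vec P_i\rvert)/\rho_i&\text{for a jet, with }P_i=q_i+k\,,\\ 2q_i^0/\rho_i&\text{for a beam}\,.\end{cases}
\end{equation}
The parton distributions (PDFs), the measurement, and the measure will enter only through
\begin{equation} \label{eq:W}
W_i=\frac{f_a(x_a)}{x_a^2}\,\frac{f_b(x_b)}{x_b^2}\,X\,Q_i\,.
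\end{equation}

\subsection{Singular and nonsingular contributions}

Let $a_s=\alpha_s(Q)/(4\pi)$, $\tau=\Tau_N/Q$, and $L=-\ln\tau$. After the singular terms are removed, the spectrum has the form
\begin{equation} \label{eq:nons}
\frac{\df\sigma^{\rm nons}(X)}{\df\Tau_N}=\sum_{n\geq1}a_s^n\Bigl[c_n\ln^{2n-1}\tau+\ord{\ln^{2n-2}\tau}\Bigr]\,.
\end{equation}
Terms of order $\tau^{-1/2}$ are odd in the transverse momenta of a collinear sector. For smooth $X$ they vanish in the azimuthal integration (see also ref.~\cite{Boughezal:2019ggi}). Once the $c_n$ are known, the slicing formula of ref.~\cite{Gaunt:2015pea} improves to
\begin{equation} \label{eq:slicing}
\sigma(X)=\sigma^{\rm sing}(X,\Tau_\delta)+\int_{\Tau_\delta}\!\df\Tau_N\,\frac{\df\sigma(X)}{\df\Tau_N}
+\sum_{n\geq1}a_s^n\Bigl[c_n\,\Tau_\delta\ln^{2n-1}\delta+\ord{\delta\ln^{2n-2}\delta}\Bigr]\,.
\end{equation}

\subsection{Reduction to one collinear emission}

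\subsubsection{Expansion by regions}
\label{subsubsec:regions}

Like the two-parton calculations~\cite{Moult:2016fqy,Vita:2024ypr,Beneke:2020ibj}, ours assumes that the expansion by regions~\cite{Beneke:1997zp} in $d=4-2\eps$ dimensions holds with the standard modes. In the cross section, each loop or emission is then hard, collinear, or soft, and scales as $1$, $\tau^{-\eps}$, or $\tau^{-2\eps}$. The corresponding statement for amplitudes is given in section~\ref{subsubsec:inputs}. For the soft expansion of amplitudes, these regions are analyzed at one loop in ref.~\cite{Czakon:2023tld} and at higher orders in refs.~\cite{Herzog:2023sgb,Ma:2023hrt}.

In hadron-hadron collisions this list is incomplete at high orders, where Glauber exchange combined with several emissions brings in further modes~\cite{Banfi:2025,Becher:2026}. These effects lie beyond NNLO. For such collisions, our results beyond NNLO are the contribution of the standard modes. We expect the omitted terms to have fewer logarithms, as they do at leading power, but we do not show this.

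\subsubsection{Cancellation of poles}

We will use the following elementary fact twice. Let $P$ be a polynomial of total degree at most $D$ in variables $u_\alpha=e^{-\eps L_\alpha}$, with coefficients independent of $\eps$. If $P/\eps^p$ is finite as $\eps\to0$ for all $L_\alpha$, the Taylor series of $P$ about $u_\alpha=1$ has no terms of order less than $p$. Hence
\begin{equation} \label{eq:poly}
\begin{aligned}
p>D:&\quad P=0\,,\\
p=D:&\quad P\text{ is homogeneous of degree $D$ in the }u_\alpha-1\,.
\end{aligned}
\end{equation}
If we assign weight one to $1/\eps$ and to each $L_\alpha$, every term in the expansion of $P/\eps^p$ has weight $p$. Poles of different weight cannot cancel each other, so \eq{poly} applies to each term of a finite expression $\sum_pP_p/\eps^p$.

The $a_s^n$ term of order $\tau^0$ in the spectrum is a polynomial of degree $2n$ in $u=\tau^{-\eps}$. It has no constant term, because $\Tau_N>0$ requires a soft or collinear emission. Dividing by $u$ and using \eq{poly}, we see that its highest pole is
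\begin{equation} \label{eq:consistency}
c_n\,\frac{u\,(1-u)^{2n-1}}{\eps^{2n-1}}\;\to\;c_n\ln^{2n-1}\tau\,.
\end{equation}
Lower poles give lower powers of $\ln\tau$. Thus $c_n$ is the coefficient of $\tau^{-\eps}/\eps^{2n-1}$, which comes from one collinear emission with $n-1$ hard loops. Coupling and PDF counterterms supply only one pole per order and do not contribute to it. For $n=2$ and $n=3$ this is the consistency relation of refs.~\cite{Moult:2016fqy,Vita:2024ypr}.

\subsubsection{The soft endpoint}

For an emission collinear to parton $i$, we choose a lightlike vector $r$ and write
\begin{equation} \label{eq:sudakov}
k=\zeta q_i+k_\perp+\frac{s}{2q_i\!\cdot\!r}\,r\,,\qquad
g^2\frac{\df^{d-1}k}{(2\pi)^{d-1}2k^0}\;\to\;a_s\,\df s\,\df\zeta\,(\zeta s)^{-\eps}\,\frac{\df\varphi}{2\pi}\,.
\end{equation}
Here and below, we drop corrections of relative order $\eps$ and set $Q=1$ in powers of $\eps$. We can measure $s$ in place of $\Tau_N$ if we weight each event by $Q_i$, even though $Q_i$ depends on $k$. Indeed, $\int\df\Tau\,\Tau^{-\omega}\delta(\Tau-s/Q_i)=Q_i^\omega s^{-\omega}$, and the term $\Tau_N^{-\eps}$ in the spectrum corresponds to the pole at $\omega=1-\eps$. This is the origin of $Q_i$ in \eq{W}.

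The hard loops give at most $1/\eps^{2n-2}$, so the last pole must come from the $\zeta$ integral. At fixed $s>0$ this integral diverges only when one of the two collinear partons becomes soft. We call that parton $k$ and sum over its flavors. The number of ways to choose it reduces the symmetry factor to that of the hard partons.

Now expand the integrand for soft $k$. After the azimuthal average, a term of degree $\nu$ in $k$ becomes a series in $\zeta^\nu(s/\zeta)^p$ with integer $p$. We need $s^0/\zeta$, so only $\nu=-1$ contributes. For a function $G(k)$ of this degree we define
\begin{equation} \label{eq:Res}
\Res_iG=\text{coefficient of }\frac{s^0}{\zeta}\text{ in }\int\!\frac{\df\varphi}{2\pi}\,G(k)\,.
\end{equation}
Degree $-1$ corresponds to a gluon at next-to-soft order, or to a soft quark at leading order.

The hard loops also produce powers of $y=\zeta^{-\eps}$, which integrate to
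\begin{equation}
\int_0\frac{\df\zeta}{\zeta^{1+\eps}}\,\zeta^{-c\eps}=-\frac{1}{(c+1)\eps}+\ord{\eps^0}=-\frac1\eps\int_0^1\!\df y\,y^c+\ord{\eps^0}\,.
\end{equation}
Suppose that the leading poles of the degree $-1$ integrand are $g^2F_i(k;a_s/\eps^2,y)$. By \eq{consistency} we replace $1/\eps$ by $\ln\tau$ and obtain
\begin{equation} \label{eq:rule}
\frac{\df\sigma^{\rm nons}}{\df\Tau_N}\bigg\rvert_{\rm LL}=a_sL\sum_i\int_0^1\!\df y\,\Res_iF_i(k;a_sL^2,y)\,.
\end{equation}

\section{Amplitudes in the Soft-Collinear Limit}
\label{sec:amplitudes}

\subsection{Tree level}

To the order we need, the tree amplitude with the extra parton is a sum over the hard legs,
\begin{equation}
\ket{M^{(0)}_{N+1}}=g\sum_j\ket{\psi_j(k)}\,,
\end{equation}
up to an overall phase. For a gluon with color $c$ and polarization $\varepsilon$, the Low-Burnett-Kroll theorem~\cite{Low:1958sn,Burnett:1967km,Casali:2014xpa,Czakon:2023tld} gives, through $\ord{k^0}$,
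\begin{equation} \label{eq:LBK}
\ket{\psi_j^c}=\bT_j^c\,\frac{\varepsilon^*\!\cdot p_j+\cJ_j(\varepsilon^*,k)}{k\cdot p_j}\,\ket{M}\,.
\end{equation}
Here $\cJ_j(v,k)$ generates the Lorentz transformation $\delta p=(v\cdot p)k-(k\cdot p)v$ on the spinors $\la_j,\tla_j$ of leg $j$ alone. The sum over $j$ does not depend on how $\ket M$ is continued away from momentum conservation.

For a soft quark, $\ket{\psi_j}$ is the $\ord{k^{-1/2}}$ part of the diagrams in which the quark is attached to the external leg $j$~\cite{vanBeekveld:2019prq}. This changes the flavor of the leg, so each $j$ comes with its own Born amplitude $M_j$,
\begin{equation} \label{eq:softquark}
\psi_j=\frac{1}{2p_j\!\cdot\!k}\sum_h
\begin{cases}
\bar u(k)\,\gamma\!\cdot\!\varepsilon^*(p_j)\,u_h(p_j)\;t^{c_j}M_j^h&j\text{ a gluon, Born parton a quark}\,,\\[0.5ex]
\bar u(k)\,\gamma\!\cdot\!\varepsilon_h(p_j)\,v(p_j)\;t^cM_j^{h,c}&j\text{ an antiquark, Born parton a gluon}\,.
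\end{cases}
\end{equation}
The sum is over the helicity of the Born parton, and the usual Fermi signs are understood. In the second line the antiquark has the flavor of the soft quark. For all other legs $\psi_j=0$. Soft antiquarks follow by charge conjugation.

The Casimirs $C_j$ and their sum $C$ always refer to the hard partons after the emission. Let $C_j^B$ be the Casimir of leg $j$ in $M_j$, and let $\bT_k$ and $C_k$ belong to the soft parton. We define
\begin{equation} \label{eq:KDelta}
\bK_i=(\bT_i+\bT_k)^2-C_i=C_k+2\,\bT_i\!\cdot\!\bT_k\,,\qquad \Delta_j=C_j-C_j^B\,.
\end{equation}
For a soft gluon $\Delta_j=0$, and in the two lines of \eq{softquark} $\Delta_j=\pm(C_A-C_F)$. In $\ket{\psi_i}$ the pair $(i,k)$ carries the color of its parent, so
\begin{equation} \label{eq:Kpsi}
\bK_i\ket{\psi_i}=-\Delta_i\ket{\psi_i}\,.
\end{equation}
The other $\ket{\psi_j}$ are in general not eigenvectors of $\bK_i$.

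\subsection{Leading poles at all loop orders}

We now take $k$ to be both soft and collinear to parton $i$, so $s\ll\zeta\ll1$. We keep the orders in the soft expansion given above and all orders in the angle. With $u=s^{-\eps}$ and $y=\zeta^{-\eps}$, we will show that the leading poles $(a_s/\eps^2)^m$ of the amplitude are
\begin{align} \label{eq:exp}
\ket{M_{N+1}}&\simeq g\sum_j\exp\Bigl[\frac{a_s}{\eps^2}\,\bA_j(u,y)\Bigr]\ket{\psi_j(k)}\,,\nn\\
\bA_j(u,y)&=-C-\bK_i\,y^2+(\bK_i-C_k)\,uy+\Delta_j\,(1-y)(1+y-2u_j)\,,
\end{align}
where $u_j=u$ for $j=i$ and $u_j=y$ for $j\neq i$.

We give the argument for a soft parton of positive helicity. For negative helicity one exchanges $\la$ and $\tla$. The spinors of $k$ are written in terms of those of $q_i$ and $r$ as
\begin{equation} \label{eq:z}
\la_k=\sqrt\zeta\,(\la_i+z\la_r)\,,\qquad\tla_k=\sqrt\zeta\,(\tla_i+\bar z\tla_r)\,,
\end{equation}
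so $\langle ik\rangle\propto z$ and $s\propto\zeta z\bar z$. We also use $r$ as the reference vector for the polarization. The coefficient of each monomial $u^by^c$ is then a Laurent series in $z$ and $\bar z$. We call the terms with negative powers of $z$ its \emph{polar part}. At tree level, only $\psi_i$ has a polar part.

\subsubsection{Properties of the amplitude}
\label{subsubsec:inputs}

\paragraph{(a) Degree.}
A loop can be hard, collinear to $i$ with virtuality $s$, collinear with virtuality $\zeta$, soft with virtuality $\zeta^2$, or soft-collinear with virtuality $\zeta s$. These are the modes generated by the soft and collinear expansions, taken in either order, and this is the form in which we use the assumption of section~\ref{subsubsec:regions}. They contribute factors $1$, $u$, $y$, $y^2$, and $uy$. The $m$-loop amplitude is therefore a polynomial in $u$ and $y$ of total degree at most $2m$.

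\paragraph{(b) IR poles.}
The product $\bZ^{-1}\ket{M_{N+1}}$ is finite, where $\bZ$ is the usual IR factor~\cite{Catani:1998bh,Becher:2009cu,Gardi:2009qi}. The weight-two part of its one-loop exponent is $(a_s/\eps^2)\sum_{\alpha\neq\beta}\bT_\alpha\!\cdot\!\bT_\beta\,(1-\eps\ln\lvert s_{\alpha\beta}\rvert)$, where the sum includes the soft parton. The large logarithms are $\ln\lvert s_{ik}\rvert=\ln s$ and $\ln\lvert s_{jk}\rvert\simeq\ln\zeta$ for $j\neq i$. Color conservation then gives
\begin{equation} \label{eq:Z}
\bZ\simeq\exp\Bigl\{\frac{a_s}{\eps^2}\Bigl[-C-C_k+(\bK_i-C_k)\ln u-(\bK_i+C_k)\ln y\Bigr]\Bigr\}\,.
\end{equation}
The terms of order $a_s^m$ with $m\geq2$ in the exponent have weight at most $m+1<2m$ and can be dropped. For terms of the anomalous dimension that are linear in logarithms, this is immediate. The remaining terms start at three loops~\cite{Almelid:2015jia}, so they first enter our calculation at N$^4$LO. They depend only on the direction of $k$. An $m$-loop function of one small angle has $m+1$ possible scalings in the expansion by regions, and hence at most $m$ powers of $\ln(z\bar z)$, which gives the same bound.

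\paragraph{(c) The term $u^0y^0$.}
Here all loops are hard and are Taylor expanded in $k$. The derivation of \eqs{LBK}{softquark} then holds with the loop-corrected Born amplitude. Its leading poles multiply $\psi_j$ by $\exp[-a_s(C-\Delta_j)/\eps^2]$. Derivatives that act on the scale dependence of the loops cost a power of $\eps$.

\paragraph{(d) The terms $u^0y^c$ with $c\geq1$ have no polar part.}
The terms without $u$ form the hard region of the collinear expansion. A diagram in this region either contains the propagator $1/s$ of the parent of $i$ and $k$, or it is a Taylor series in $k_\perp$. In the first case the splitting occurs at tree level, since its loop corrections are scaleless. The rest of the diagram then depends on $k$ only through $p_i+k$, and so carries no power of $y$.

\paragraph{(e) The terms $u^by^0$ with $b\geq1$ are purely polar.}
These terms contain only hard loops and loops collinear to $i$. The soft parton must attach to the collinear subdiagram, which is otherwise scaleless. The denominators depend on $k$ only through $q_i\cdot k$, because all other components of $k$ are Taylor expanded. The coefficient is thus a polynomial in $\la_k$ and $\tla_k$ divided by a power of $\langle ik\rangle[ki]$. A term of order $k^\nu$ with helicity $h$ is homogeneous in $\la_k$ of degree $\nu-h$. This degree is $-2$ or $-1$ for the gluon and $-1$ for the quark. The numerator therefore has a lower degree in $z$ than the denominator, and only negative powers of $z$ occur.

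\subsubsection{Exponentiation}

We first check that the right-hand side of \eq{exp} has the same five properties. Property (a) holds because $\bA_j$ is quadratic. For (b), the $\Delta_j$ term vanishes to second order at $u=y=1$, so at that point
\begin{equation}
\bA_j=-C-C_k\,,\qquad\partial_u\bA_j=\bK_i-C_k\,,\qquad\partial_y\bA_j=-\bK_i-C_k\,.
\end{equation}
This matches \eq{Z}, and all operators commute because they are functions of $\bK_i$. Property (c) holds because $\bA_j(0,0)=-C+\Delta_j$. For (d), \eq{Kpsi} gives $\bA_i(0,y)\ket{\psi_i}=(-C+\Delta_i)\ket{\psi_i}$, which is independent of $y$. For (e), $\bA_j(u,0)$ depends on $u$ only for a soft quark with $j=i$. In that case \eq{softquark} gives $\psi_i\propto1/\langle ik\rangle$.

We now proceed by induction on the number of loops. Suppose that below $m$ loops the poles are at most of order $(a_s/\eps^2)^{m'}$ and are given by \eq{exp}. Consider the difference of the two sides of that equation, multiplied by $\bZ^{-1}$. At order $a_s^m$, its terms of weight $2m$ or more come from the $m$-loop difference alone, and by (b) they are finite. By (a) and \eq{poly}, there are no poles higher than $1/\eps^{2m}$, and the coefficient $D(u,y)$ of $1/\eps^{2m}$ in the difference is homogeneous of degree $2m$ in $u-1$ and $y-1$.

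Such a polynomial is fixed by its values on any line that misses the point $(1,1)$. In particular,
\begin{equation} \label{eq:lines}
D(0,y)=0\ \text{ for all }y\quad\text{or}\quad D(u,0)=0\ \text{ for all }u\qquad\Longrightarrow\qquad D=0\,,
\end{equation}
and this holds separately for each Laurent coefficient in $z$ and $\bar z$.

Suppose that $D\neq0$, and take the lowest order in the soft expansion at which this happens. At that order recoil can be ignored and the hard momenta held fixed. By (c) and (d), the polar part of $D$ vanishes at $u=0$. By \eq{lines} it then vanishes for all $u$ and $y$. By (c) and (e), $D(u,0)$ equals its own polar part, so $D(u,0)=0$. Using \eq{lines} again gives $D=0$. This completes the induction and establishes \eq{exp}.

\subsubsection{Comparison with explicit calculations}

For a gluon and any number of legs, the one-loop next-to-soft operator is given in eq.~(4.2) of ref.~\cite{Czakon:2023tld}. Its double pole is a sum over pairs of legs. The pairs that contain $i$ scale as $uy$, and their color factors add up to $2\,\bT_i\cdot\bT_k=\bK_i-C_A$ acting on the tree amplitude. The other pairs scale as $y^2$ and add up to $-\bK_i$. Both agree with \eq{exp}.

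For a soft quark and a $q\bar q$ Born process, color conservation gives $\bK_i=\Delta_j=C_A-C_F$ on $\psi_j$ with $j\neq i$. Then $\bA_j(0,y)=-2C_F-2(C_A-C_F)y$. This is the exponent found from the one- and two-loop amplitudes in ref.~\cite{Moult:2019uhz}, see also eq.~(3.10) of ref.~\cite{Vita:2024ypr}.

\section{$N$-jettiness Subtractions at Subleading Power}
\label{sec:subtractions}

The hard loops needed in \eq{rule} are obtained by setting $u=0$ in \eq{exp}. It remains to evaluate $\Res_i$ for a squared tree amplitude with a function of $\bK_i$ inserted.

\subsection{Soft gluons}

For a real function $\phi$, we define color operators on the Born process by
\begin{equation} \label{eq:O}
\bO_{lj}=\bT_l^c\,[\phi(\bK_i)]^{ce}\,\bT_j^e\,,\qquad\bO^\pm_{lj}=\frac12(\bO_{lj}\pm\bO_{jl})\,,
\end{equation}
where $c$ and $e$ are color indices of the soft gluon. The operator $\bO^+_{lj}$ is hermitian and $\bO^-_{lj}$ is antihermitian. Between color singlets, $\sum_l\bO^\pm_{lj}=0$. Equation~\eqref{eq:Kpsi} gives
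\begin{equation} \label{eq:Oi}
\bO^+_{il}=\phi(0)\,\bT_i\!\cdot\!\bT_l\,,\qquad\bO^-_{il}=0\,.
\end{equation}
We also define
\begin{equation}
w_{jl}=\frac{p_j\cdot p_l}{(k\cdot p_j)(k\cdot p_l)}\,,\qquad
v_{jl}=\frac12\Bigl(w_{jl}\,k+\frac{p_j}{k\cdot p_j}-\frac{p_l}{k\cdot p_l}\Bigr)\,.
\end{equation}
Squaring \eq{LBK} and summing over polarizations gives
\begin{equation} \label{eq:square}
\bra{M^{(0)}_{N+1}}\phi(\bK_i)\ket{M^{(0)}_{N+1}}
=-g^2\sum_{j,l}\biggl[w_{jl}\bra M\bO^+_{lj}\ket M+\frac{2\re\bra M\bO_{lj}\,\cJ_j(p_l,k)\ket M}{(k\cdot p_j)(k\cdot p_l)}\biggr]+\ord{k^0}\,.
\end{equation}

\subsubsection{Hermitian part}

For $\bO^+$, the second term in \eq{square} is the derivative of $B^\phi_{jl}=\bra M\bO^+_{lj}\ket M$ with respect to $p_j$ along $w_{jl}k-p_l/(k\cdot p_l)$. Since $\sum_lB^\phi_{jl}=0$, we can add $p_j/(k\cdot p_j)$ to this vector, which turns it into $2v_{jl}$. The terms with $j=l$ then drop out, leaving
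\begin{equation} \label{eq:shift}
-g^2\sum_{j\neq l}w_{jl}\,B^\phi_{jl}(\bar p)\,,\qquad\bar p_j=p_j+\frac{v_{jl}}{w_{jl}}\,,\qquad\bar p_l=p_l+\frac{v_{lj}}{w_{jl}}\,,
\end{equation}
with all other momenta unchanged. Sums over $j\neq l$ always run over ordered pairs. For $\phi=1$ this is the known representation by shifted momenta~\cite{DelDuca:2017twk,vanBeekveld:2019prq,Czakon:2023tld}.

To first order in $k$, the $\bar p$ are on shell and conserve momentum, so in each term we use them as the Born variables. The change of variables leaves $k\cdot p_j$ and $k\cdot p_l$, and hence $s$, unchanged. In appendix~\ref{app:PS} we show that its Jacobian is one for the measure $x_a^2x_b^2\,\df\Phi_N$, which is the reason for the factors of $x$ in \eq{W}.

Two corrections of first order in $k$ remain. The numerator of $w_{jl}$ is $p_j\cdot p_l=\bar p_j\cdot\bar p_l-k\cdot(p_j+p_l)$. The weight $W_i$ must be evaluated at the original momenta, with $k$ added to jet $i$ if $i$ is outgoing. The part of the integrand with degree $-1$ is therefore
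\begin{equation} \label{eq:degree}
g^2\sum_{j\neq l}B^\phi_{jl}\Bigl[\frac{1}{k\cdot p_j}+\frac{1}{k\cdot p_l}+v_{jl}\!\cdot\!\partial_j+v_{lj}\!\cdot\!\partial_l-\theta_i\,w_{jl}\,k\!\cdot\!\partial_i\Bigr]W_i\,.
\end{equation}
For a jet, $\partial_j$ is the derivative with respect to its four-momentum. For an incoming parton, a displacement $v$ can have a component $v_\perp$ transverse to the beams, which must be undone by a Lorentz transformation of the final state. As shown in appendix~\ref{app:PS}, this amounts to
\begin{equation} \label{eq:beam}
v\cdot\partial_a\equiv\frac{v\cdot p_b}{p_a\cdot p_b}\,x_a\frac{\partial}{\partial x_a}-\sum_P\frac{(P\cdot p_b)\,v_\perp-(P\cdot v_\perp)\,p_b}{p_a\cdot p_b}\cdot\frac{\partial}{\partial P}\,.
\end{equation}
Here $p_b$ belongs to the other incoming particle, and $P$ runs over the jets and the colorless final-state particles.

Let $\cD_i^{jl}$ be $\Res_i$ of the bracket in \eq{degree}. If neither $j$ nor $l$ equals $i$, the bracket is regular in the collinear limit and we simply set $k=q_i$. Otherwise we use the rules in \eq{rules}, which give $\Res_iv_{il}=0$ and $\Res_iv_{li}=\Res_i(w_{il}k)=p_l/(q_i\cdot p_l)$. Thus
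\begin{align} \label{eq:D}
\cD_i^{jl}&=\Bigl[\frac{1}{k\cdot p_j}+\frac{1}{k\cdot p_l}+v_{jl}\!\cdot\!\partial_j+v_{lj}\!\cdot\!\partial_l-\theta_i\,w_{jl}\,k\!\cdot\!\partial_i\Bigr]_{k=q_i}\qquad(j,l\neq i)\,,\nn\\
\cD_i^{il}=\cD_i^{li}&=\frac{1}{q_i\cdot p_l}\bigl[1+p_l\!\cdot\!\partial_l-\theta_i\,p_l\!\cdot\!\partial_i\bigr]\,.
\end{align}

\subsubsection{Antihermitian part}

The $\bO^-$ term in \eq{square} already has degree $-1$, so it needs no recoil corrections. By \eq{Oi} it involves only $j,l\neq i$, and we can again set $k=q_i$.

The generator $\cJ_j(p_l,k)/(k\cdot p_l)$ is a boost with eigenvalue $+1/2$ on $\la_k$ and $-1/2$ on $\la_l$. Expanding $\la_j$ in these two spinors gives $\delta\la_j=\la_k\langle jl\rangle/\langle kl\rangle-\la_j/2$, and similarly for $\tla_j$. The term $-\la_j/2$ does not depend on $l$ and cancels because $\sum_l\bO^-_{lj}=0$. We are left with the operator
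\begin{equation} \label{eq:R}
\cR_i^{jl}=\frac{1}{q_i\cdot p_j}\biggl[\frac{\langle jl\rangle}{\langle il\rangle}\,\la_i^\alpha\frac{\partial}{\partial\la_j^\alpha}+\frac{[jl]}{[il]}\,\tla_i^{\dot\alpha}\frac{\partial}{\partial\tla_j^{\dot\alpha}}\biggr]\,.
\end{equation}
It displaces $p_j$ by $2v_{jl}$. Since $\sum_{j,l}\bO^-_{lj}v_{jl}=0$ between singlets, the sum over $j$ and $l$ respects momentum conservation.

The complete gluon contribution for the insertion $\phi(\bK_i)$ is $g^2$ times
\begin{equation} \label{eq:G}
\cG_i[\phi(\bK_i)]=\sum_{j\neq l}\bra M\bO^+_{lj}\ket M\,\cD_i^{jl}W_i-2W_i\sum_{\substack{j\neq l\\ j,l\neq i}}\re\bra M\bO^-_{lj}\,\cR_i^{jl}\ket M\,.
\end{equation}

\subsection{Soft quarks}

The squared soft-quark amplitude has degree $-1$ from the start. For positive helicity, the numerators in \eq{softquark} are proportional to $[kj]$. The $k$ dependence of $\psi_l^\dagger\psi_j$ is therefore $1/(\langle jk\rangle[kl])$, a function of $z$ times a function of $\bar z$. The operation $\Res_i$ picks its $z^0\bar z^0$ term. If $j=i$, the first factor is exactly proportional to $1/z$ and there is no such term. The same holds if $l=i$. All other terms are regular. Hence $\psi_i$ drops out, and the result is expressed through
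\begin{equation}
\ket{\psi_{ij}}\equiv\ket{\psi_j(k=q_i)}\qquad(j\neq i)\,.
\end{equation}
The diagonal terms are $\langle\psi_{ij}|\psi_{ij}\rangle=\kappa_j\langle M_j|M_j\rangle/(q_i\cdot q_j)$, with $\kappa_j=C_F$ in the first line of \eq{softquark} and $\kappa_j=T_F$ in the second. The off-diagonal terms are interferences between different Born channels and first occur for three partons.

\subsection{Subtraction terms}

\subsubsection{All orders}

At $u=0$, the exponent in \eq{exp} is $-C-\bK_iy^2$ for a gluon, and $-C-\bK_iy^2+\Delta_j(1-y)^2$ for a quark with $j\neq i$. Inserting this into \eq{rule}, we arrive at our main result,
\begin{align} \label{eq:master}
\frac{\df\sigma^{\rm nons}(X)}{\df\Tau_N}\bigg\rvert_{\rm LL}
&=a_sL\sum_i\int\!\df\Phi_N\,x_a^2x_b^2\;e^{-2a_sL^2C}\int_0^1\!\df y\,\biggl\{\cG_i\Bigl[e^{-2a_sL^2y^2\bK_i}\Bigr]\nn\\
&\qquad+W_i\sum_{j,l\neq i}e^{a_sL^2(1-y)^2(\Delta_j+\Delta_l)}\,\bra{\psi_{il}}e^{-2a_sL^2y^2\bK_i}\ket{\psi_{ij}}\biggr\}\,.
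\end{align}
In the first term, the channel sum in $\df\Phi_N$ runs over the Born channels. In the second, it runs over all sets of hard partons that can be completed by a soft quark or antiquark, whose flavor, color, and helicity are summed over.

The structure of \eq{master} has a simple interpretation. The emission that sets $\Tau_N$ lies at an angle $\vartheta$ to axis $i$, with $\vartheta^2=\tau^y$. Vetoed gluons that are softer and at larger angle see the total charge $C_i+\bK_i$ of the pair, and they fill a fraction $y^2$ of the double-logarithmic phase space of that leg. Similarly, a fraction $(1-y)^2$ of the vetoed radiation from leg $j$ is emitted before its flavor changes.

\subsubsection{NLO subtractions}

At lowest order $\phi=1$, so $\bO^+_{lj}=\bT_l\cdot\bT_j$ and $\bO^-_{lj}=0$. The coefficient of $a_s\ln\tau$ in \eq{nons} is
\begin{equation} \label{eq:c1}
c_1=-\sum_i\int\!\df\Phi_N\,x_a^2x_b^2\,\biggl\{\sum_{j\neq l}B_{jl}\,\cD_i^{jl}W_i+W_i\sum_{j,l\neq i}\langle\psi_{il}|\psi_{ij}\rangle\biggr\}\,.
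\end{equation}
It contains no derivatives of amplitudes.

\subsubsection{NNLO subtractions}

At the next order we also need $\phi(\bK_i)=\bK_i$. The charge of the soft gluon is $(\bT_k^d)^{ce}=\img f^{cde}$, so for distinct $i,j,l$ \eqs{KDelta}{O} give
\begin{equation} \label{eq:OK}
\bO^+_{lj}=C_A\,\bT_l\!\cdot\!\bT_j\,,\qquad\bO^-_{lj}=2\img f^{cde}\,\bT_l^c\bT_i^d\bT_j^e\,,
\end{equation}
while $\bO^\pm_{il}=0$ by \eq{Oi}. Both $y^2$ and $(1-y)^2$ integrate to $1/3$. The coefficient of $a_s^2\ln^3\tau$ is then
\begin{align} \label{eq:c2}
c_2&=2\sum_i\int\!\df\Phi_N\,x_a^2x_b^2\,\biggl\{C\sum_{j\neq l}B_{jl}\,\cD_i^{jl}W_i+\frac{C_A}{3}\sum_{\substack{j\neq l\\ j,l\neq i}}B_{jl}\,\cD_i^{jl}W_i\nn\\
&\qquad-\frac43\,W_i\sum_{\substack{j\neq l\\ j,l\neq i}}\re\bra M\,\img f^{cde}\,\bT_l^c\bT_i^d\bT_j^e\;\cR_i^{jl}\ket M\nn\\
&\qquad+W_i\sum_{j,l\neq i}\bra{\psi_{il}}\Bigl(C+\frac{\bK_i}{3}-\frac{\Delta_j+\Delta_l}{6}\Bigr)\ket{\psi_{ij}}\biggr\}\,.
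\end{align}
For two partons only the terms proportional to $C$ survive. The $C_A/3$ term and the remaining soft-quark terms start at three partons. The second line vanishes for three partons by color conservation, and it is the only place where derivatives of the Born amplitude enter. Equation~\eqref{eq:c2} uses \eq{exp} only at one loop.

\section{Practical Considerations and Examples}
\label{sec:examples}

\subsection{Implementation}

The coefficients $c_n$ are integrals over the Born phase space. They can be added to an existing slicing calculation through \eq{slicing} without changing the part above the cutoff. They do not depend on the jet radius or the clustering sequence, which enter only at the next logarithmic order.

The operators $\cD_i^{jl}$ differentiate $X$, and sharp cuts can in addition produce corrections of order $\sqrt\delta$~\cite{Ebert:2019zkb}. Both points can be handled by the projection-to-Born improvement~\cite{Ebert:2019zkb,Vita:2024ypr,Campbell:2024hjq}. One applies the slicing to $X(\hat\Phi_N)$, where $\hat\Phi_N$ is a smooth projection of the jet and colorless momenta onto the Born phase space, and calculates the difference from $X$ separately. Each derivative in \eq{D} then acts on $X$ along the Born phase space and can be integrated by parts. This gives coefficients $c_n(\Phi_N)$ that are fully differential in $\Phi_N$.

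\subsection{Example: two partons}

With two partons only $\cD_i^{il}$ occurs, and $B_{il}=-C_i\langle M|M\rangle$. For thrust we have $X=1$ and $\rho_i=1$. The derivative of $P_i^0+\lvert\vec P_i\rvert$ along the opposite jet vanishes, so $\cD_i^{il}Q_i=2/Q$. In the soft-quark term, $C=C_F+C_A$ and $\bK_i=\Delta_j=C_A-C_F$, and the exponent becomes linear in $y$. Equation~\eqref{eq:master} gives
\begin{align}
\frac{1}{\sigma^{\rm LO}}\frac{\df\sigma^{\rm nons}}{\df\tau}\bigg\rvert_{\rm LL}&=a_sL\,\bigl[-8C_F\,e^{-4C_Fa_sL^2}+4C_F\,U\bigr]\,,\nn\\
U&=\frac{e^{-4C_Fa_sL^2}-e^{-4C_Aa_sL^2}}{4(C_A-C_F)\,a_sL^2}\,.
\end{align}
The expansion is $4C_Fa_s\ln\tau+8C_F(C_A-3C_F)a_s^2\ln^3\tau+\dotsb$, as found in ref.~\cite{Moult:2016fqy}. The function $U$ is the soft-quark Sudakov factor of refs.~\cite{Moult:2019uhz,Beneke:2022obx}.

For Drell-Yan, let $X$ fix the mass $Q$ and rapidity $Y$ of the lepton pair, and define $\Tau_0$ in the frame where $Y=0$. Then $x_b^2\,\cD_a^{ab}(f_b/x_b^2)=(2/Q^2)(f_b-x_bf_b')$. Relative to the partonic Born cross section, the $q\bar q$ and $qg$ channels contribute to $\df\sigma/(\df Q^2\df Y\df\tau)$ the factor
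\begin{equation}
a_sL\,\Bigl[-8C_F\,e^{-4C_Fa_sL^2}\Bigl(f_qf_{\bar q}-\frac{x_a}{2}f_q'f_{\bar q}-\frac{x_b}{2}f_qf_{\bar q}'\Bigr)+2T_F\,U\,f_qf_g\Bigr]\,.
\end{equation}
The coefficients of $a_s\ln\tau$, $a_s^2\ln^3\tau$, and $a_s^3\ln^5\tau$ are
\begin{align}
q\bar q:&\quad 8C_F\,,&&-32C_F^2\,,&&64C_F^3\,,\nn\\
qg:&\quad-2T_F\,,&&4T_F(C_F+C_A)\,,&&-\frac{16}{3}T_F(C_F^2+C_FC_A+C_A^2)\,.
\end{align}
They agree with refs.~\cite{Moult:2016fqy,Vita:2024ypr}, including the terms with derivatives of the PDFs.

\subsection{Example: three partons}

Three partons cover $pp\to V+$jet, $pp\to H+$jet, $e^+e^-\to3$ jets, and dijet production in deep-inelastic scattering. For a given axis $i$, let $j$ and $l$ be the other two partons. Then $\bO^-=0$ and $2\,\bT_j\cdot\bT_l=C_i-C_j-C_l$. The gluon term in \eq{master} becomes
\begin{equation} \label{eq:three}
2a_sL\sum_i\int\!\df\Phi_N\,x_a^2x_b^2\;e^{-2a_sL^2C}\Bigl[B_{ij}\,\cD_i^{ij}+B_{il}\,\cD_i^{il}+S_i\,B_{jl}\,\cD_i^{jl}\Bigr]W_i\,.
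\end{equation}
The factor $S_i$ is a sum over the representations $R$ of the pair $(i,k)$,
\begin{equation}
S_i=\sum_R\omega_R\,E(C_R-C_i)\,,\qquad
E(K)=\int_0^1\!\df y\,e^{-2a_sL^2Ky^2}=\frac{\sqrt\pi}{2}\,\frac{\operatorname{erf}\sqrt{2a_sL^2K}}{\sqrt{2a_sL^2K}}\,.
\end{equation}
The weights $\omega_R$ are calculated in appendix~\ref{app:color}. For SU(3),
\begin{align} \label{eq:S}
q\bar qg,\ i=q:&&S_i&=\tfrac18+\tfrac14E(2)+\tfrac58E(4)&&(R=\mathbf3,\bar{\mathbf6},\mathbf{15})\,,\nn\\
q\bar qg,\ i=g:&&S_i&=2-E(-3)&&(R=\mathbf8,\mathbf1)\,,\nn\\
ggg:&&S_i&=\tfrac14E(-3)+\tfrac34E(5)&&(R=\mathbf1,\mathbf{27})\,,
\end{align}
and $i=\bar q$ is the same as $i=q$. In all three cases $S_i=1-2a_sL^2+\dotsb$. In $gg\to Hg$, for example, the ratio of the NNLO to the NLO term is $-18a_sL^2$ for the dipoles that contain the axis and $-20a_sL^2$ for the dipole that does not.

For the soft-quark term at NNLO, we write the matrix element in the last line of \eq{c2} as $(C+\chi/3)\langle\psi_{il}|\psi_{ij}\rangle$. Table~\ref{tab:chi} lists $\chi$ for all contributions to $V+q\bar qg$.

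\begin{table}[t]
\centering
\begin{tabular}{cclcc}
\hline\hline
hard partons & axis $i$ & emitters $j,l$ & $C$ & $\chi$\\ \hline
$\bar qgg$ & $g$ & the other gluon, $j=l$ & $22/3$ & $1/24$\\
$\bar qgg$ & $\bar q$ & either gluon, $j=l$ & $22/3$ & $-3/8$\\
$\bar qgg$ & $\bar q$ & the two gluons, $j\neq l$ & $22/3$ & $3$\\
$q\bar q\bar q'$ & $q$ or $\bar q$ & $\bar q'$, $j=l$ & $4$ & $3/2$\\
$q\bar q\bar q$ & $q$ & the two antiquarks, $j\neq l$ & $4$ & $-1/3$\\ \hline\hline
\end{tabular}
\caption{NNLO color factors for a soft quark in processes with a vector boson and three hard partons, in all-outgoing notation. Those for a soft antiquark follow by charge conjugation.}
\label{tab:chi}
\end{table}

\section{Conclusions}
\label{sec:conclusions}

We have calculated the leading logarithm of the first power correction to $N$-jettiness subtractions for any number of massless partons. At NNLO, \eq{c2} supplies the $\alpha_s^2\,\delta\ln^3\delta$ term that was estimated in ref.~\cite{Gaunt:2015pea} and was previously known only for two partons. Equation~\eqref{eq:master} gives the corresponding term at every order. The main step is the exponentiation in \eq{exp}, which follows from the IR poles and the analytic structure of the amplitude without evaluating any loop integral.

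The derivation relies on the expansion by regions with the standard modes, and for hadron-hadron collisions it does not address Glauber effects beyond NNLO. Our checks are analytic. They are the one-loop next-to-soft operator for any number of legs, $0$-jettiness through N$^3$LO, and thrust at all orders. We have not evaluated the new terms numerically, nor compared \eq{c1} term by term with the NLO results of refs.~\cite{Boughezal:2016zws,Boughezal:2019ggi,Agarwal:2025b}. The gain at a given cutoff will depend on the size of the $\alpha_s^2\,\delta\ln^2\delta$ term. That term is sensitive to the jet algorithm and to the boundaries between the $N$-jettiness regions, and it remains to be calculated.

\appendix

\section{Subtraction Ingredients}

\subsection{Endpoint coefficients}

If $G(k)$ has degree $-1$ and is regular in the direction of $q_i$, then \eq{Res} gives $\Res_iG=G(q_i)$. Now let $G=H(k)/(k\cdot q_i)=2H/s$, with $H$ regular and of degree zero. Since $\lvert k_\perp^2\rvert=\zeta s$, expanding $H(k)=H(k/\zeta)$ about $q_i$ gives
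\begin{equation}
\int\!\frac{\df\varphi}{2\pi}\,H(k)=H(q_i)+\frac s\zeta\Bigl[\frac{r\cdot\partial}{2q_i\!\cdot\!r}+\frac{\nabla_\perp^2}{4}\Bigr]H(q_i)+\dotsb\,.
\end{equation}
The wave operator in $k$ is $\partial^2=2(q_i\cdot\partial)(r\cdot\partial)/(q_i\cdot r)-\nabla_\perp^2$. Homogeneity implies $(q_i\cdot\partial)(r\cdot\partial)H=-r\cdot\partial H$ at $k=q_i$, so the bracket acts as $-\partial^2/4$. Hence $\Res_iG=-\partial^2H(q_i)/2$, which does not depend on $r$. Using $\partial^2[k^\mu/(k\cdot p_l)]=-2p_l^\mu/(k\cdot p_l)^2$, we find for $l\neq i$
\begin{equation} \label{eq:rules}
\Res_i\frac{1}{k\cdot p_i}=0\,,\qquad\Res_i\frac{1}{k\cdot p_l}=\frac{1}{q_i\cdot p_l}\,,\qquad\Res_i\bigl(w_{il}\,k^\mu\bigr)=\frac{p_l^\mu}{q_i\cdot p_l}\,.
\end{equation}

\subsection{Phase space}
\label{app:PS}

The shift of $p_j$ in \eq{shift} is $\xi=(k+\alpha p_j-\beta p_l)/2$, with $\alpha=k\cdot p_l/p_j\cdot p_l$ and $\beta=k\cdot p_j/p_j\cdot p_l$. Its divergence is
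\begin{equation}
\frac{\partial\xi^\mu}{\partial p_j^\mu}=\frac12(4\alpha-\alpha-\alpha)=\alpha\,,
\end{equation}
and $\bar p_j^2=(1+\alpha)p_j^2$ to first order in $k$. The measure $\df^4p_j\,\delta(p_j^2)$ is therefore invariant at fixed $k$, and the same holds for $p_l$. This settles the case of outgoing partons.

For an incoming parton, we first let its direction vary. We write $q_a=x_a(P_a+b_\perp+\dotsb)$, where $P_a$ is the hadron momentum and the dots denote the term along $p_b$ that keeps $q_a^2=0$. The invariant measure is proportional to $x_a\df x_a\,\df^2b_\perp$. Including the flux, the physical integration is
\begin{equation}
\frac{\df x_a}{x_a}\,f_a(x_a)=x_a\df x_a\,\df^2b_\perp\;\delta^{(2)}(b_\perp)\,\frac{f_a(x_a)}{x_a^2}\,.
\end{equation}
The shift preserves $x_a\df x_a\,\df^2b_\perp$. Its component along $p_a$ acts on the $x_a$ dependence of $W_i$ and gives the first term in \eq{beam}. Its transverse component, $\delta b_\perp$, produces the term $-\delta b_\perp\cdot\partial_{b_\perp}\delta^{(2)}(b_\perp)$.

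Translations of $b_\perp$ are Lorentz transformations that leave $p_b$ and $x_a$ fixed. We can therefore replace $\partial_{b_\perp}$ by the generator of these transformations acting on all momenta, and integrate by parts. The phase space, the squared amplitudes, and $s$ are invariant. So is $\delta b_\perp$, because the shift is covariant and the transformation is a translation in $b_\perp$. Only the final-state arguments of $W_i$ change, which gives the second term in \eq{beam}.

\subsection{Color factors for three partons}
\label{app:color}

The weights in \eq{S} are defined by $\bO^+_{lj}=\bT_l\cdot\bT_j\sum_R\omega_R\,\phi(C_R-C_i)$. The case $\phi=1$ and \eq{OK} give two sum rules,
\begin{equation} \label{eq:sumrules}
\sum_R\omega_R=1\,,\qquad\sum_R\omega_R\,(C_R-C_i)=C_A=3\,.
\end{equation}

If $i$ is a quark, the values of $C_R-C_i$ are $0,2,4$ for $R=\mathbf3,\bar{\mathbf6},\mathbf{15}$. The projector onto the triplet is $\bT_i^c\bT_i^e/C_F$, so
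\begin{equation}
\omega_{\mathbf3}=\frac{(\bT_l\!\cdot\!\bT_i)(\bT_i\!\cdot\!\bT_j)}{C_F\,\bT_l\!\cdot\!\bT_j}=\frac18\,,
\end{equation}
and \eq{sumrules} fixes the other two weights. If $i$ is the gluon in $q\bar qg$, the pair must be a singlet or an octet, and \eq{sumrules} fixes both weights.

For $ggg$ the Born color structure is $f^{c_ic_jc_l}$, with squared norm $24$. The part of $\bT_j^e\ket M$ that is antisymmetric in $c_j$ and $c_l$ equals $-\bT_i^e\ket M/2$, which is an octet. Hence no decuplets occur. The singlet projections of $\bT_j^e\ket M$ and $\bT_l^e\ket M$ are $\pm3\img\,\delta^{c_jc_l}/\sqrt8$, with overlap $-9$. Dividing by $24\,\bT_j\cdot\bT_l=-36$ gives $\omega_{\mathbf1}=1/4$. Equation~\eqref{eq:sumrules} then gives $\omega_{\mathbf{27}}=3/4$ and a vanishing total octet weight.

For a soft quark, the pair $(j,k)$ in $\psi_{ij}$ is in the representation of the Born parton. In a diagonal matrix element we can thus replace $\bT_k$ by its projection onto the Born charge $\bT_j^B=\bT_j+\bT_k$, which is $\bT_j^B(C_F-\Delta_j)/(2C_j^B)$. For any number of partons, this gives
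\begin{equation}
\chi\big\rvert_{j=l}=(C_F-\Delta_j)\biggl[1+\frac{\bra{M_j}\bT_i\!\cdot\!\bT_j^B\ket{M_j}}{C_j^B\,\langle M_j|M_j\rangle}\biggr]\,,
\end{equation}
from which the diagonal entries of table~\ref{tab:chi} follow.

For the interference in $\bar qgg$, the two color structures are $t^ct^d$ and $t^dt^c$, and $\bK_i-\Delta_j$ is $-C_A$ times the projector onto the $q\bar q$ singlet. The overlap of the two structures is $-C_F/2$ and its singlet part is $+C_F/2$, so $\chi=C_A$. For the interference in $q\bar q\bar q$, we have $\bK_i-\Delta_j=N_c-1/N_c+\mathbf P$, where $\mathbf P$ exchanges the colors of the two quarks. The overlap of the two structures is $-C_F/2$ without $\mathbf P$ and $N_cC_F/2$ with it, so $\chi=-1/N_c$.

\end{document}
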